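\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Gin}{\mathrm{Gin}}
\newcommand{\AG}{A^{\Gin}}
\newcommand{\BG}{B^{\Gin}}
\newcommand{\MG}{M^{\Gin}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of universality for the ratio of Girko matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

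\begin{abstract}
Chafaï, García-Zelada, and Xu proved that, under a four moment condition, the
spectrum of the ratio of two independent Girko matrices converges near every
point to the infinite Ginibre process, and that the rescaled spectral radius has
a universal limit. We give a short and elementary proof. The number of
eigenvalues inside a contour is a locally constant function of the entries,
except when an eigenvalue lies on the contour. A suitable cutoff turns it into a
smooth function with small derivatives everywhere, to which the Lindeberg method
applies directly. The only random matrices that have to be estimated are
Gaussian. There is no Hermitization, no local law, and no bound on the smallest
singular value of a non-Gaussian matrix. The assumption of a bounded density
disappears, and five moments are enough.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

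The ratio $AB^{-1}$ of two independent matrices with independent entries is a
basic example of a heavy-tailed non-normal random matrix. For complex Gaussian
entries its spectrum is a determinantal point process, the spherical ensemble of
\citet{K09}, and the limit law of its spectral radius was found by \citet{JQ17}.
The global distribution of the eigenvalues is universal, by \citet{B11}. The
universality of the local statistics and of the spectral radius is the main
result of \citet{CGX25}. The purpose of this note is to derive that result from
a Taylor expansion and a few Gaussian computations.

For an $n\times n$ complex matrix $M$, let $\mathrm{spec}(M)$ be its multiset of
eigenvalues, and let $\rho_{\max}(M)$ and $\rho_{\min}(M)$ be the largest and the
smallest of their moduli. Given $\lambda_0\in\C$, we look at the spectrum near
$\lambda_0$ through the counting measure
\begin{equation}\label{eq:nu}
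\nu_M=\sum_{\lambda\in\mathrm{spec}(M)}\delta_{\sqrt n(\lambda-\lambda_0)/s},
\qquad s=1+|\lambda_0|^2 .
\end{equation}

\subsection{Main results}

A \emph{Girko matrix} is an $n\times n$ matrix $A$ with i.i.d.\ complex entries
of mean zero and variance one. Their law may depend on $n$. If this law has
density $\pi^{-1}\mathrm{e}^{-|z|^2}$, we speak of a \emph{Ginibre matrix} and
write $\AG$. Two conditions are used, with constants $c_0>0$ and $L<\infty$ that
do not depend on $n$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} \emph{Four matching moments.} We have
$\mathcal E_1=\mathcal E_2=0$, $\mathcal E_3\le n^{-1/2-c_0}$, and
$\mathcal E_4\le n^{-c_0}$, where
\[
\mathcal E_m=\max_{a+b=m}\bigl|\E[(\Re A_{11})^a(\Im A_{11})^b]
-\E[(\Re \AG_{11})^a(\Im \AG_{11})^b]\bigr| .
\]
\item\label{H2} \emph{Bounded fifth moment.} We have $\E|A_{11}|^5\le L$.
\end{enumerate}
Decreasing $c_0$ weakens \ref{H1}, so we may and do assume that $c_0\le1/2$.

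Throughout, $A$ and $B$ are independent Girko matrices, possibly with different
laws, and $M=AB^{-1}$. Under \ref{H1}--\ref{H2}, the probability that $B$ is
singular will be shown to tend to zero, and we set $M=\mathrm{Id}$ on this event.
The infinite Ginibre process $\Gin_\infty$ is the determinantal point process on
$\C$ with kernel
\[
K_\infty(z,w)=\pi^{-1}\mathrm{e}^{z\overline w-|z|^2/2-|w|^2/2}.
\]

\begin{theorem}[Local limit]\label{th:local}
If $A$ and $B$ satisfy \ref{H1}--\ref{H2}, then for every fixed $\lambda_0\in\C$,
\[
\nu_M\xrightarrow[n\to\infty]{\dd}\Gin_\infty .
\]
\end{theorem}

\begin{theorem}[Spectral radius]\label{th:radius}
Let $A$ and $B$ satisfy \ref{H1}--\ref{H2}, and let
$R=\sqrt{\min_{k\ge1}\gamma_k}$, where the $\gamma_k\sim\mathrm{Gamma}(k,1)$ are
independent. Then
\[
\frac{\rho_{\max}(M)}{\sqrt n}\xrightarrow[n\to\infty]{\dd}\frac1R
\quad\text{and}\quad
\sqrt n\,\rho_{\min}(M)\xrightarrow[n\to\infty]{\dd}R .
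\]
\end{theorem}

\begin{remark}[Assumptions]
These are the two main theorems of \citet{CGX25}. That paper assumes \ref{H1},
together with a bounded density and bounds on all moments, so its statements are
contained in the ones above. Discrete entries are now allowed. For instance, the
real and imaginary parts may be independent, each equal to $0$ with probability
$2/3$ and to $\pm\sqrt{3/2}$ with probability $1/6$ for each sign.
\end{remark}

Both theorems are deduced in Section \ref{se:main} from a comparison with the
spherical ensemble $\MG=\AG(\BG)^{-1}$, where $\AG$ and $\BG$ are independent
Ginibre matrices. This reduction follows \citet{CGX25}. What changes is the
comparison itself, which concerns numbers of eigenvalues instead of smooth linear
statistics.

\begin{theorem}[Replacement principle for eigenvalue counts]\label{th:replace}
Let $A$ and $B$ satisfy \ref{H1}--\ref{H2}, and set $p=\lceil 26/c_0\rceil$. Fix
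$\lambda_0\in\C$ and sets $D_1,\dots,D_r\subset\C$, each an open disc or a
half-open square. There is a constant $C$ such that, for all $n$, the matrices
$A$ and $B$ are both invertible with probability at least $1-Cn^{-1/p}$, and
\[
\sup_{S\subset\N^r}\Bigl|\P\bigl((\nu_M(D_j))_{j\le r}\in S\bigr)
-\P\bigl((\nu_{\MG}(D_j))_{j\le r}\in S\bigr)\Bigr|\le Cn^{-1/p}.
\]
\end{theorem}

The proof is in Section \ref{se:replace}. It rests on the fact that the
derivative of an entry of an inverse matrix, with respect to an entry of the
matrix, is a product of two entries of the inverse. A cutoff that forces the
entries of $(A-\lambda B)^{-1}$ to be small along a contour therefore controls
its own derivatives, deterministically. It remains only to check that the cutoff
is rarely active for Ginibre matrices.

\subsection{Comments and open problems}

\subsubsection{Earlier proofs}
\citet{CGX25} use Girko's Hermitization and then an Ornstein--Uhlenbeck
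interpolation with a cumulant expansion. Their inputs include the local law of
\citet{AEK14} and the smallest singular value estimate of \citet{JSS21}.
\citet{V26} treats the point $\lambda_0=0$ and the two radii with only two
matching moments, for entries with a bounded density and all moments. That proof
builds a limiting random entire function, using the hard edge universality
theorem of \citet{TV10} as well as rigidity and delocalization estimates that
come from local laws. The present proof needs none of these results. The only
random matrix theorems that it quotes are the two classical Gaussian facts
recalled in Section \ref{se:spherical}.

\subsubsection{Origin of the method}
Exchanging variables one at a time is the method of \citet{L22}, brought to
random matrices by \citet{C06}. The closest precedent for our cutoff is the
truncated four moment theorem of \citet{TV11}, in which a statistic of a Wigner
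matrix is smoothly switched off when an eigenvalue gap is small. That theorem,
like the non-Hermitian four moment theorem of \citet{TV15}, relies on local
spectral estimates for the non-Gaussian matrices. Transferring resolvent bounds
from a Gaussian model through high moments is also a known idea, see
\citet{KY17} and \citet{BvH24}. Our contribution is the choice of the norm
\eqref{eq:N} for the unregularized inverse on a contour, which makes all
estimates on non-Gaussian matrices unnecessary.

\subsubsection{Scope}
The local replacement principle stated in the introduction of \citet{CGX25}
follows from Theorem \ref{th:local}, applied to $M$ and to $\MG$. Their technical
comparison theorem also allows test functions on larger scales, and we do not
reprove that extension. We also keep the four moment condition, so at the origin
our hypotheses and those of \citet{V26} are not comparable. It would be
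interesting to have an equally short proof with two matching moments.

\subsection{Conventions and notation}

We write $\N=\{0,1,\dots\}$, and $\dd^2z$ for the Lebesgue measure on $\C$. For a
vector or a matrix $T$, the entrywise $\ell^q$ norm is denoted by $|T|_q$. The
constants $C$ may change from line to line. They depend only on $c_0$, $L$, $p$,
$\lambda_0$, and the sets $D_j$, and never on $n$. The inverse of the rescaling in
\eqref{eq:nu} is
\[
\zeta(z)=\lambda_0+\frac{sz}{\sqrt n}.
\]
Point processes are viewed as random counting measures, with the vague topology.
Then $\nu_n$ converges in distribution to $\nu$ if and only if $\int f\dd\nu_n$
converges in distribution to $\int f\dd\nu$ for every continuous compactly
supported $f$, see \citet[Th.~4.11]{Kal17}.

\section{The spherical ensemble}\label{se:spherical}

Everything in this section concerns Gaussian matrices.

\subsection{Determinantal structure and local limit}

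By \citet{K09}, see also \citet[Sec.~4.3.8]{HKPV09}, the spectrum of $\MG$ is
determinantal, with respect to the Lebesgue measure, with kernel
\[
K_n(z,w)=\frac n\pi\,
\frac{(1+z\overline w)^{n-1}}{(1+|z|^2)^{\frac{n+1}2}(1+|w|^2)^{\frac{n+1}2}} .
\]
Hence $\nu_{\MG}$ is determinantal with kernel
$\widetilde K_n(z,w)=\frac{s^2}{n}K_n(\zeta(z),\zeta(w))$, and its intensity
satisfies
\begin{equation}\label{eq:intensity}
\widetilde K_n(z,z)=\frac{s^2}{\pi(1+|\zeta(z)|^2)^2}\le\frac{s^2}{\pi}.
\end{equation}

\begin{lemma}[Gaussian counts]\label{le:counts}
For disjoint bounded Borel sets $D_1,\dots,D_r$, the vector
$(\nu_{\MG}(D_j))_{j\le r}$ converges in distribution to
$(\Gin_\infty(D_j))_{j\le r}$.
\end{lemma}

\begin{proof}
Put $\alpha(z)=1+\overline{\lambda_0}z/\sqrt n$ and $\tilde z=z/\alpha(z)$. For
fixed $z$ we have $\alpha(z)\to1$ and $\tilde z\to z$. Expanding both sides shows
that
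$1+\zeta(z)\overline{\zeta(w)}=s\bigl(\alpha(z)\overline{\alpha(w)}+z\overline w/n\bigr)$.
With $\beta=(\alpha/|\alpha|)^{n-1}$, this gives
\[
\widetilde K_n(z,w)=\beta(z)\overline{\beta(w)}\cdot
\frac{(1+\tilde z\overline{\tilde w}/n)^{n-1}}
{\pi|\alpha(z)\alpha(w)|^2(1+|\tilde z|^2/n)^{\frac{n+1}2}(1+|\tilde w|^2/n)^{\frac{n+1}2}} .
\]
The fraction tends to $K_\infty(z,w)$, and the unimodular factors $\beta$ cancel
in determinants. So the correlation functions
$\varrho_{n,k}=\det[\widetilde K_n(z_i,z_j)]_{i,j\le k}$ converge pointwise to
those of $\Gin_\infty$. Moreover $0\le\varrho_{n,k}\le(s^2/\pi)^k$, by
\eqref{eq:intensity} and Hadamard's inequality. For $t_1,\dots,t_r\in[0,1]$ and
$\phi=\sum_j(1-t_j)\mathbf 1_{D_j}$,
\[
\E\prod_{j\le r}t_j^{\nu_{\MG}(D_j)}
=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{\C^k}\phi^{\otimes k}\varrho_{n,k}.
\]
By dominated convergence, this generating function tends to that of
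$(\Gin_\infty(D_j))_{j\le r}$.
\end{proof}

\subsection{Moduli of the infinite Ginibre process}

By \citet{Kos92}, see also \citet[Sec.~4.7]{HKPV09}, the set of squared moduli of
the points of $\Gin_\infty$ has the law of $\{\gamma_k:k\ge1\}$. In particular
$0<R<\infty$ almost surely, and
\begin{equation}\label{eq:kostlan}
\P\bigl(\Gin_\infty(\{|z|<x\})=0\bigr)=\P(R\ge x),\qquad x>0 .
\end{equation}

\subsection{The inverse of a Ginibre matrix}

The entries of this inverse are of order $n^{-1/2}$, in the following sense.

\begin{lemma}[Inverse entries]\label{le:inverse}
If $X$ is an $n\times n$ Ginibre matrix and $p\ge2$ is an integer, then
$\E|X^{-1}|_{2p}\le Cn^{-1/2+2/p}$.
\end{lemma}

\begin{proof}
The $j$-th column of $X^{-1}$ has Euclidean norm $1/d_j$, where $d_j$ is the
distance from the $j$-th row of $X$ to the span of the other rows. The variable
$d_j^2$ is exponential with mean one. Define $q\in[1,2)$ by $1/q=1/2+1/p$. Then
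$\E d_1^{-q}<\infty$, and Jensen's inequality gives
\begin{equation}\label{eq:HS}
\E|X^{-1}|_2\le\E\Bigl(\sum_jd_j^{-q}\Bigr)^{1/q}
\le\bigl(n\,\E d_1^{-q}\bigr)^{1/q}=Cn^{1/2+1/p}.
\end{equation}
Next, let $u$ and $v$ be independent and uniform on the unit sphere of $\C^n$.
For every $x\in\C^n$,
\[
\E|u^*x|^{2p}=\frac{p!\,|x|_2^{2p}}{n(n+1)\cdots(n+p-1)}\le\frac{p!}{n^p}|x|_2^{2p}.
\]
Let $T$ be a fixed matrix. Apply this bound to $x=Tv$, and then to each row of
$T$, using the triangle inequality in $L^p$ for $|Tv|_2^2=\sum_i|(Tv)_i|^2$. We
get
\[
\E|u^*Tv|^{2p}\le\frac{p!}{n^p}\,\E|Tv|_2^{2p}\le\frac{(p!)^2}{n^{2p}}|T|_2^{2p}.
\]
If $U$ and $V$ are independent Haar unitary matrices, each of the $n^2$ entries
of $UTV$ is distributed as $u^*Tv$. Thus $\E|UTV|_{2p}\le Cn^{1/p-1}|T|_2$.
Finally, $X^{-1}$ has the law of $UX^{-1}V$ when $(U,V)$ is independent of $X$,
and we conclude with \eqref{eq:HS}.
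\end{proof}

\section{Proof of Theorem \ref{th:local} and Theorem \ref{th:radius}}\label{se:main}

Theorem \ref{th:replace} and Lemma \ref{le:counts} show that, for disjoint open
discs or half-open squares $D_1,\dots,D_r$,
\begin{equation}\label{eq:counts}
(\nu_M(D_j))_{j\le r}\xrightarrow[n\to\infty]{\dd}(\Gin_\infty(D_j))_{j\le r}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:local}]
Let $f$ be continuous, with support in a half-open square $Q$. Given
$\varepsilon>0$, cut $Q$ into small half-open squares and choose $f_\varepsilon$,
constant on each of them, such that $|f-f_\varepsilon|\le\varepsilon\mathbf 1_Q$.
By \eqref{eq:counts}, $\int f_\varepsilon\dd\nu_M$ converges in distribution to
$\int f_\varepsilon\dd\Gin_\infty$. Replacing $f_\varepsilon$ by $f$ changes these
integrals by at most $\varepsilon\nu_M(Q)$ and $\varepsilon\Gin_\infty(Q)$, and
$\nu_M(Q)$ is tight by \eqref{eq:counts}. Letting $\varepsilon\to0$, we find that
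$\int f\dd\nu_M$ converges in distribution to $\int f\dd\Gin_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:radius}]
Take $\lambda_0=0$. For every $x>0$, \eqref{eq:counts} and \eqref{eq:kostlan} give
\[
\P\bigl(\sqrt n\rho_{\min}(M)\ge x\bigr)=\P\bigl(\nu_M(\{|z|<x\})=0\bigr)
\xrightarrow[n\to\infty]{}\P(R\ge x),
\]
which is the second assertion. The pair $(B,A)$ satisfies the same hypotheses as
$(A,B)$. With probability tending to one, both matrices are invertible, and then
$\rho_{\max}(AB^{-1})=1/\rho_{\min}(BA^{-1})$. Since $R>0$ almost surely, the
first assertion follows.
\end{proof}

\section{Proof of Theorem \ref{th:replace}}\label{se:replace}

There are three steps. We multiply the indicator of the event of interest by a
cutoff, and obtain a function with small derivatives (Lemma \ref{le:smooth}). We
check that the cutoff is usually equal to one for Ginibre matrices (Lemma
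\ref{le:gauss}). We then exchange the entries one at a time.

\subsection{The smoothed indicator}

Let $\Gamma=\partial D_1\cup\dots\cup\partial D_r$. For a deterministic pair
$(A,B)$ of $n\times n$ matrices, set
\[
W(z)=A-\zeta(z)B\quad\text{and}\quad G(z)=W(z)^{-1}.
\]
If $\det W$ is not identically zero, let $\bk(A,B)\in\N^r$ list its numbers of
zeros in $D_1,\dots,D_r$, with multiplicity. When $B$ is invertible,
$\bk(A,B)=(\nu_M(D_j))_{j\le r}$. Let $\Omega$ be the open set of pairs for which
$\det W$ has no zero on $\Gamma$. By the argument principle, \emph{$\bk$ is
locally constant on $\Omega$}.

For functions holomorphic near $\Gamma$ we use the Sobolev inner product and norm
\[
\langle f,g\rangle=\int_\Gamma\bigl(f\overline g+f'\overline{g'}\bigr)|\dd z|,
\qquad \|f\|=\langle f,f\rangle^{1/2}.
\]
They satisfy
\begin{equation}\label{eq:algebra}
\sup_\Gamma|f|\le C\|f\|\quad\text{and}\quad\|fg\|\le C\|f\|\,\|g\| .
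\end{equation}
Indeed, $|f(z)|\le|f(w)|+\int_{\partial D_j}|f'|\,|\dd z|$ for
$z,w\in\partial D_j$. Averaging over $w$ and using the Cauchy--Schwarz inequality
gives the first bound, and the second follows from the product rule. For a matrix
$T$ of such functions, put
\begin{equation}\label{eq:N}
N(T)=\Bigl(\sum_{i,j=1}^n\|T_{ij}\|^{2p}\Bigr)^{\frac1{2p}} .
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$, and let
\[
\theta=n^{1/2-5/p}.
\]
Given $S\subset\N^r$, define
\[
\Psi(A,B)=
\begin{cases}
\mathbf 1_{\{\bk(A,B)\in S\}}\,\chi\bigl(\theta^{2p}N(G)^{2p}\bigr)&\text{if }(A,B)\in\Omega,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}[Deterministic derivative bounds]\label{le:smooth}
The function $\Psi$ is smooth on $(\C^{n\times n})^2$. For $1\le m\le5$, its
partial derivatives of order $m$ with respect to the real and imaginary parts of
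any single entry of $A$ or $B$ are bounded everywhere by $C\theta^{-m}$, with $C$
independent of $S$ and of the entry.
\end{lemma}

\begin{lemma}[The cutoff for Ginibre matrices]\label{le:gauss}
With probability at least $1-Cn^{-1/p}$, the pair $(\AG,\BG)$ belongs to $\Omega$
and satisfies $\theta N(G)\le1$.
\end{lemma}

We first show how these lemmas imply the theorem.

\begin{proof}[Proof of Theorem \ref{th:replace}]
Pass from $(A,B)$ to an independent pair $(\AG,\BG)$ by replacing the $2n^2$
entries one after the other. At a given step, condition on all the other entries,
and expand $\Psi$ to order four at $0$ in the real and imaginary parts of the
entry $x$ being replaced. By Lemma \ref{le:smooth}, the coefficients of degree $m$
are bounded by $C\theta^{-m}$, and the remainder by $C\theta^{-5}|x|^5$. By
\ref{H1}--\ref{H2}, the step changes $\E\Psi$ by at most
$C(n^{-1/2-c_0}\theta^{-3}+n^{-c_0}\theta^{-4}+\theta^{-5})$. Summing over the
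steps, and using $26/p\le c_0\le1/2$, we obtain
\[
\bigl|\E\Psi(A,B)-\E\Psi(\AG,\BG)\bigr|
\le C\bigl(n^{-c_0+15/p}+n^{-c_0+20/p}+n^{-1/2+25/p}\bigr)\le Cn^{-1/p}.
\]
The definition of $\Psi$ and Lemma \ref{le:gauss} now give, uniformly in $S$,
\begin{equation}\label{eq:onesided}
\P\bigl((A,B)\in\Omega,\ \bk(A,B)\in S\bigr)\ge\E\Psi(A,B)
\ge\P\bigl(\bk(\AG,\BG)\in S\bigr)-Cn^{-1/p}.
\end{equation}

Apply this first with $\lambda_0=0$, a single disc whose boundary contains $0$,
and $S=\N$. In this case $(A,B)\in\Omega$ forces $A=W(0)$ to be invertible. So
$A$ is invertible with probability at least $1-Cn^{-1/p}$, and by symmetry so is
$B$. Under the bounded density assumption of \citet{CGX25} this step is not
needed.

Return to the given $\lambda_0$ and $D_1,\dots,D_r$. Discarding the event that $B$
is singular, we deduce from \eqref{eq:onesided} that
\[
\P\bigl((\nu_M(D_j))_{j\le r}\in S\bigr)\ge
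\P\bigl((\nu_{\MG}(D_j))_{j\le r}\in S\bigr)-Cn^{-1/p}.
\]
The same inequality for the complement of $S$ completes the proof.
\end{proof}

\subsection{Proof of the two lemmas}

\begin{proof}[Proof of Lemma \ref{le:smooth}]
On $\Omega$, the indicator is locally constant. The function
$N(G)^{2p}=\sum_{i,j}\langle G_{ij},G_{ij}\rangle^p$ is smooth there, because
$G_{ij}(z)$ is rational in $(A,B,z)$ with a denominator that does not vanish on
the compact set $\Gamma$. Now consider a pair outside $\Omega$, so that $W(z_0)$ is
singular for some $z_0\in\Gamma$. When $(A,B)\in\Omega$ approaches this pair,
$|\det G(z_0)|\to\infty$, and thus $N(G)\to\infty$ by \eqref{eq:algebra}. Hence
$\Psi$ vanishes near every pair outside $\Omega$. This proves that $\Psi$ is
smooth, and that it suffices to bound the derivatives at the points of $\Omega$
where $\theta^{2p}N(G)^{2p}\le2$.

At such a point, add $tx$ to the $(k,l)$ entry of $A$ or of $B$, where $t\in\R$
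and $x\in\C$ has modulus one. This adds $t\omega$ to $W_{kl}$, where $\omega=x$ or
$\omega=-x\zeta$. In both cases $\|\omega\|\le C$. Differentiating the inverse at
$t=0$ gives, for $1\le m\le5$,
\[
\partial_t^mG_{ij}=(-1)^m\,m!\,\omega^m\,G_{ik}\,G_{lk}^{\,m-1}\,G_{lj}.
\]
By \eqref{eq:algebra},
\[
N(\partial_t^mG)\le C\|G_{lk}\|^{m-1}
\Bigl(\sum_i\|G_{ik}\|^{2p}\sum_j\|G_{lj}\|^{2p}\Bigr)^{\frac1{2p}}
\le CN(G)^{m+1}.
\]
The Leibniz rule writes $\partial_t^m[N(G)^{2p}]$ as a sum of $(2p)^m$ terms of
the form
\[
\sum_{i,j}\prod_{a=1}^p\bigl\langle\partial_t^{m_{2a-1}}G_{ij},
\partial_t^{m_{2a}}G_{ij}\bigr\rangle,\qquad m_1+\dots+m_{2p}=m .
\]
By the Cauchy--Schwarz and Hölder inequalities, each of them has modulus at most
$\prod_{a=1}^{2p}N(\partial_t^{m_a}G)\le CN(G)^{2p+m}$. Therefore
\[
\bigl|\partial_t^m[\theta^{2p}N(G)^{2p}]\bigr|
\le C\,\bigl(\theta N(G)\bigr)^{2p+m}\theta^{-m}\le C\theta^{-m},
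\]
and the chain rule yields $|\partial_t^m\Psi|\le C\theta^{-m}$. This holds for
every direction $x$, so it holds for the mixed partial derivatives by
polarization.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:gauss}]
Let $\delta=n^{-1/p}$, and let $\Gamma_\delta$ be the open $\delta$-neighborhood of
$\Gamma$, whose area is at most $C\delta$. By \eqref{eq:intensity}, the
probability that $\det W$ has a zero in $\Gamma_\delta$ is at most $C\delta$.

Suppose that there is no such zero. Then $(\AG,\BG)\in\Omega$, and $G$ is
holomorphic in $\Gamma_\delta$. The Cauchy estimates in the discs of radius
$\delta$ centered on $\Gamma$ give
\[
\sup_\Gamma\bigl(|G_{ij}|+|G_{ij}'|\bigr)
\le C\delta^{-3}\int_{\Gamma_\delta}|G_{ij}(z)|\,\dd^2z .
\]
By Minkowski's inequality, it follows that
\[
\theta N(G)\le C\theta\delta^{-3}\int_{\Gamma_\delta}|G(z)|_{2p}\,\dd^2z=:Y .
\]

The variable $Y$ is defined whether or not there are zeros in $\Gamma_\delta$. For
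each fixed $z$, the matrix $W(z)$ is $\sqrt{1+|\zeta(z)|^2}$ times a Ginibre
matrix. So Lemma \ref{le:inverse} gives
\[
\P(Y>1)\le\E Y\le C\theta\delta^{-2}n^{-1/2+2/p}=Cn^{-1/p}.\qedhere
\]
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem[Ajanki et~al.(2014)]{AEK14}
O.~H. Ajanki, L.~Erd\H{o}s, and T.~Krüger.
Local semicircle law with imprimitive variance matrix.
\emph{Electron. Commun. Probab.}, 19, no.~33, 2014.

\bibitem[Bordenave(2011)]{B11}
C.~Bordenave.
On the spectrum of sum and product of non-Hermitian random matrices.
\emph{Electron. Commun. Probab.}, 16:104--113, 2011.

\bibitem[Brailovskaya and van Handel(2024)]{BvH24}
T.~Brailovskaya and R.~van Handel.
Universality and sharp matrix concentration inequalities.
\emph{Geom. Funct. Anal.}, 34, 2024. arXiv:2201.05142.

\bibitem[Chafaï, García-Zelada, and Xu(2025)]{CGX25}
D.~Chafaï, D.~García-Zelada, and Y.~Y. Xu.
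On the spectral radius of the ratio of Girko matrices.
Preprint arXiv:2510.18669, 2025.

\bibitem[Chatterjee(2006)]{C06}
S.~Chatterjee.
A generalization of the Lindeberg principle.
\emph{Ann. Probab.}, 34:2061--2076, 2006.

\bibitem[Hough et~al.(2009)]{HKPV09}
J.~B. Hough, M.~Krishnapur, Y.~Peres, and B.~Virág.
\emph{Zeros of Gaussian analytic functions and determinantal point processes}.
University Lecture Series 51, American Mathematical Society, 2009.

\bibitem[Jain et~al.(2021)]{JSS21}
V.~Jain, A.~Sah, and M.~Sawhney.
On the real Davies' conjecture.
\emph{Ann. Probab.}, 49:3011--3031, 2021.

\bibitem[Jiang and Qi(2017)]{JQ17}
T.~Jiang and Y.~Qi.
Spectral radii of large non-Hermitian random matrices.
\emph{J. Theoret. Probab.}, 30:326--364, 2017.

\bibitem[Kallenberg(2017)]{Kal17}
O.~Kallenberg.
\emph{Random measures, theory and applications}. Springer, 2017.

\bibitem[Knowles and Yin(2017)]{KY17}
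A.~Knowles and J.~Yin.
Anisotropic local laws for random matrices.
\emph{Probab. Theory Related Fields}, 169:257--352, 2017.

\bibitem[Kostlan(1992)]{Kos92}
E.~Kostlan.
On the spectra of Gaussian matrices.
\emph{Linear Algebra Appl.}, 162/164:385--388, 1992.

\bibitem[Krishnapur(2009)]{K09}
M.~Krishnapur.
From random matrices to random analytic functions.
\emph{Ann. Probab.}, 37:314--346, 2009.

\bibitem[Lindeberg(1922)]{L22}
J.~W. Lindeberg.
Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung.
\emph{Math. Z.}, 15:211--225, 1922.

\bibitem[Tao and Vu(2010)]{TV10}
T.~Tao and V.~Vu.
Random matrices: the distribution of the smallest singular values.
\emph{Geom. Funct. Anal.}, 20:260--297, 2010.

\bibitem[Tao and Vu(2011)]{TV11}
T.~Tao and V.~Vu.
Random matrices: universality of local eigenvalue statistics.
\emph{Acta Math.}, 206:127--204, 2011.

\bibitem[Tao and Vu(2015)]{TV15}
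T.~Tao and V.~Vu.
Random matrices: universality of local spectral statistics of non-Hermitian matrices.
\emph{Ann. Probab.}, 43:782--874, 2015.

\bibitem[Vianna(2026)]{V26}
G.~Vianna.
Hard-edge determinant fields and second-moment universality for random matrix ratios.
Preprint arXiv:2608.27641, 2026.

\end{thebibliography}}

\end{document}
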